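\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emb}{\mathrm{Emb}_\omega}
\newcommand{\IEmb}{\Im\mathrm{Emb}_\omega}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Bb}{\mathcal B}
\newcommand{\cc}{\mathbf c}
\newcommand{\qq}{\mathbf q}
\newcommand{\hT}{\widehat T}

\begin{document}

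\title[Symplectic balls in rational ruled $4$-manifolds]
{The integral homotopy type of spaces of symplectic balls in rational ruled $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit model for the space of symplectic balls of any capacity above the critical value in a rational ruled $4$-manifold, and we compute all its integral homology groups. Such a description was known for $S^2\times S^2$ with ratio of areas at most $2$; for larger ratios the space was known only rationally. In general the homology has odd torsion and torsion of higher order, and we determine the primes at which it grows exponentially. We also treat any number of disjoint balls. When their total capacity is less than the area of a fibre, they behave like points if and only if this total is below the critical value, and otherwise we express the integral homology through that of a finite-dimensional pair.
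\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{se:intro}

Let $(M,\om)$ be the trivial ($i=0$, $\mu\ge1$) or the twisted ($i=1$, $\mu>0$) symplectic $S^2$-bundle over $S^2$, in which the fibre class $F$ has area $1$ and the class $B$ of a section of square $-i$ has area $\mu$. Write
$$\mu=\ell+\lambda,\qquad \ell\in\Z,\quad 0<\lambda\le1,\qquad n=2\ell+i .$$
Thus $n\ge2$ exactly when $\mu>1$. For $n\ge1$ we identify $M$ with the Hirzebruch surface $\mathbb F_n$, with a K\"ahler form invariant under $K=U(2)/\Z_n$. Its section $C$ of square $-n$ has area $\lambda$. Let $G=\mathrm{Symp}(M,\om)$.

For $\cc=(c_1,\dots,c_k)$, let $\Emb(\cc,\mu)$ be the space of symplectic embeddings in $M$ of the disjoint union of the closed balls $B^4(c_j)=\{\pi|z|^2\le c_j\}$. Its quotient $\IEmb(\cc,\mu)$ by $\prod_j\mathrm{Symp}(B^4(c_j))\simeq U(2)^k$ is the space of ordered unparametrised balls. For one ball we write $c$ in place of $\cc$; these spaces are then non-empty exactly for $c<1$.

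Lalonde and Pinsonnault \cite{LP,Pi} showed that $\IEmb(c,\mu)\simeq M$ for $c<\lambda$. For $i=0$, $1<\mu\le2$ and $c\ge\lambda$, Anjos and Lalonde \cite{AL} described this space as a fibration over $M$ with fibre $\Omega\Sigma^2SO(3)/\Omega S^3$, and studied its cohomology over all fields. Their argument presents the symplectomorphism groups as amalgams of two Lie groups, which is special to $n=2$. Anjos, Lalonde and Pinsonnault \cite{ALP} treated all $\mu>1$, with rational coefficients. For several balls, the closest result is that of Anjos, K\k{e}dra and Pinsonnault \cite{AKP}: balls in $\CP^2$ whose total capacity is less than the area of a line behave like points. Our purpose is to solve the problem for one ball over $\Z$ and for all $\mu$, and to extend the solution to several balls.

We need some notation. Let $X$ be the projective variety of $\C[z]$-submodules $W\subset\C[z]^2$ of codimension $n$ that contain $z^n\C[z]^2$. Let $W_0\in X$ be generated by $(1,0)$ and $(0,z^n)$. Put
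$$\Psi=\{(L,\gamma)\in\CP^1\times X^{[0,1]}:\ \gamma(0)=W_0,\ \ f(0)\perp L\text{ for all }f\in\gamma(1)\}.$$
We let $\tau\in S^1$ act on $L$ by $\mathrm{diag}(1,\tau^{-n})$ and on $X$ by $f(z)\mapsto\mathrm{diag}(1,\tau^{-n})f(\tau^2z)$. We write $J_nS^2\subset\Omega S^3$ for the $n$-th stage of the James construction, and $L_m$ for the circle bundle of Euler number $m$ over $S^2$.

To record integral homology, fix a prime $p$. For $s\ge1$ let $P_s(Y)$ be the Poincar\'e series of the $s$-th page of the mod $p$ Bockstein spectral sequence of $Y$. A summand $\Z$ of $H_j(Y;\Z)$ contributes $t^j$ to it, and a summand $\Z/p^e$ with $e\ge s$ contributes $t^j(1+t)$. So $(P_s-P_{s+1})/(1+t)$ counts the summands $\Z/p^s$, and the series $P_s$, for all $p$ and $s$, determine the homology groups when these are finitely generated, as they will be here.

Define $r$ by $p^r\le n<p^{r+1}$, and let $N_j$ be the least multiple of $p^j$ greater than $n$. Set
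$$\epsilon_j=\frac{1+t^{2p^j-1}}{1-t^{2p^j-2}},\qquad \beta_j=(1+t)\,t^{2N_j-3}.$$
Put $u_j=t^{2n}$ if $N_j=n+1$, and otherwise
\begin{equation}\label{eq:u}
u_j=(u_{j-1}-\delta_j\beta_j)\,\epsilon_j+\frac{\beta_j}{1-t^{2p^j-2}},
\end{equation}
where $\delta_j$ is $1$ if $N_j=N_{j-1}$ and $0$ if not. Finally let
\begin{equation}\label{eq:theta}
\Theta_1=\frac{\epsilon_1\cdots\epsilon_r}{1-u_r},\qquad
\Theta_s=\frac1{1-t^{2n}-(1+t)\sum_m t^{2m-3}}\quad(s\ge2).
\end{equation}
Here $m$ runs over the integers $m>n+1$ that occur at least $s$ times in the list $N_1,\dots,N_r$. \emph{When $p=2$ and $n$ is odd, the factor $\epsilon_1$ is omitted from the numerator of $\Theta_1$.}

\begin{thm}\label{thm:main}
Let $\mu>1$ and $\lambda\le c<1$.

\smallskip\noindent
1.a) The space $\IEmb(c,\mu)$ is weakly equivalent to $E=S^3\times_{S^1}\Psi$. The map sending a ball to its centre corresponds to a non-trivial fibration
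$$\hofib(J_{n-1}S^2\hookrightarrow J_nS^2)\longrightarrow E\longrightarrow S^3\times_{S^1}\CP^1=M .$$
It has a section, and $\pi_j(E)\cong\pi_j(M)\oplus\pi_{j+1}(J_nS^2,J_{n-1}S^2)$.

\smallskip\noindent
1.b) For all $p$ and $s$,
$$P_s(\IEmb(c,\mu))=(1+t^2)\bigl(1+t^2+t^{2n-1}P_s(L_n)\,\Theta_s\bigr).$$
The homology has $p$-torsion if and only if $p\le n$ and $(n,p)\ne(3,2)$.

\smallskip\noindent
1.c) The minimal model is obtained from that of $M$ by adjoining generators $g,h$ of degrees $2n-1,2n$ with $dg=0$ and $dh=\eta g$. Here $\eta\in H^2(M)$ is defined by $\eta(F)=1$, $\eta(C)=0$.

\smallskip\noindent
2.a) The space $\Emb(c,\mu)$ is weakly equivalent to the pull-back to $E$ of the unitary frame bundle of $M$.

\smallskip\noindent
2.b) With $\nu=\gcd(n,2)$, for all $p$ and $s$,
$$P_s(\Emb(c,\mu))=(1+t^3)P_s(L_\nu)\bigl(1+t^2+t^{2n-1}P_s(L_{n(n-2)/\nu})\,\Theta_s\bigr).$$

\smallskip\noindent
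2.c) The minimal model of $\Emb(c,\mu)$ is $\Lambda(a,e,f,v,g,h)$, with degrees $2$, $3$, $3$, $3$, $2n-1$, $2n$, where $de=a^2$, $dh=(n-2)ag$, and the other generators are closed.
\end{thm}

For $n=p=2$ one finds $\Theta_1=1/(1-t^2-t^3-t^4)$, which recovers the mod $2$ Betti numbers of \cite{AL}. The generators of the minimal models are those of \cite{AL,ALP}. We include 1.c) and 2.c) because the value of $dh$ differs from the one stated in \cite{AL}; see Remark~\ref{rmk:dh}. The remaining case $\mu\le1$ is settled in Remark~\ref{rmk:small}.

Now let $\Jj$ be the space of $\om$-tame almost complex structures, and $\Conf_k(M)$ the space of ordered configurations $\qq=(q_1,\dots,q_k)$. Call $(J,\qq)$ \emph{admissible} if
$$\sum_{q_j\in D}c_j<\om(D)$$
whenever $D$ is a $J$-holomorphic fibre or a $J$-holomorphic section of negative square. Let $\Uu_\cc\subset\Jj\times\Conf_k(M)$ be the set of admissible pairs.

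\begin{thm}\label{thm:many}
Let $k\ge1$ and $|\cc|=c_1+\dots+c_k$.

\smallskip\noindent
a) If $|\cc|<\mu+i$, then $\IEmb(\cc,\mu)$ is weakly equivalent to $\Uu_\cc$. In particular, it is weakly equivalent to $\Conf_k(M)$ if $|\cc|<\lambda$.

\smallskip\noindent
b) Let $\mu>1$ and $\lambda\le|\cc|<1$. Put $Y=\Conf_k(M)$ and $Y'=\{\qq:\sum_{q_j\in C}c_j<\lambda\}$. Let $\tau\in\Z_n\subset S^1$ act on $S^3$ as a scalar, and on $M$ by rotating the fibres about $C$ by $\tau^2$. Then, for all $p$ and $s$,
$$P_s(\IEmb(\cc,\mu))=P_s(Y)+t^{2n-3}\,P_s\bigl(S^3\times_{\Z_n}(Y,Y')\bigr)\,\Theta_s .$$
The same holds for $\Emb(\cc,\mu)$ if the points $q_j$ are equipped with unitary frames.

\smallskip\noindent
c) In the range of b), both spaces have non-zero rational homology in infinitely many degrees, with bounded Betti numbers. Their mod $p$ Betti numbers grow exponentially if $p^r\nmid n+1$, and at most polynomially otherwise. The first case always occurs for $p=2$ or $p=3$.
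\end{thm}

We do not compute cup products over $\Z$, nor the homology when $|\cc|\ge1$.

In \S\ref{se:points} we use inflation to replace balls by admissible configurations. In \S\ref{se:type} we compare $\Jj$ with a family of ruled surfaces parametrised by $X$; this replaces the amalgams of \cite{AL}. A relation between $BG$ and $\Omega SU(2)$ already appears in the cohomology computations of Abreu, Granja and Kitchloo \cite{AGK}. The minimal models are derived in \S\ref{se:min}. In \S\ref{se:loops} we compute the loop homology of $J_nS^2$ over $\Z_{(p)}$, and in \S\ref{se:hom} we deduce the homology of the spaces of balls.

\section{From balls to configurations of points}\label{se:points}

We use the following known results.

\smallskip\noindent
(A) \cite[\S2]{AM} For every $J\in\Jj$, the $J$-spheres of class $F$ fibre $M$, and there is a $J$-holomorphic section in a class $B-mF$ with $0\le m\le\ell$. For $n\ge1$, the $J$ for which $[C]$ is represented by a sphere $C_J$ form a closed co-oriented submanifold $\Jj_n$ of codimension $2n-2$, and the orbit map $G/K\to\Jj_n$ is a weak equivalence. (These facts are stated in \cite{AM} for compatible structures. The proofs apply to tame ones; in both cases $\Jj_n$ is equivalent to the space of embedded symplectic spheres of class $[C]$.)

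\smallskip\noindent
(B) \cite{LZ1,LZ2} Every $J\in\Jj$ is compatible with a symplectic form cohomologous to $\om$.

\smallskip\noindent
(C) Inflation (\cite{ALLP}, building on \cite{McD,Bu,LZ1}). On a closed $4$-manifold with $b^+=1$, let $J$ be compatible with a symplectic form of class $a$, and let $D$ be a connected embedded $J$-curve. If $t\ge0$ and $(a+tD)\cdot D>0$, then $J$ is compatible with a symplectic form of class $a+tD$. Here and below we suppress Poincar\'e duality.

\begin{lemma}\label{le:open}
Admissibility is an open condition for the $C^0$-topology on $\Jj$.
\end{lemma}

\begin{proof}
Suppose that non-admissible pairs converge in this topology to an admissible pair $(J,\qq)$. We may assume that the offending curves have a fixed class $A$, and contain the points with indices in a fixed set $I$ with $\sum_Ic_j\ge\om(A)$. Gromov compactness holds under $C^0$-convergence of the structures \cite{IS}. It gives a stable $J$-curve of class $A$ through the $q_j$, $j\in I$. By positivity of intersections with the fibres, this curve consists of fibres and at most one section, whose square is then at most $A^2<0$. Adding the admissibility inequalities of its components gives $\sum_Ic_j<\om(A)$, a contradiction.
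\end{proof}

The next lemma combines inflation, as in \cite{LP,Pi}, with a version of the blow-down of McDuff and Polterovich \cite{MP}.

\begin{lemma}\label{le:forms}
Let $|\cc|<\mu+i$, let $(J,\qq)$ be admissible, and let $\psi_j$ be disjoint $J$-holomorphic charts centred at the $q_j$. For every large $\kappa$ there is a symplectic form $\om'$, cohomologous to $\om$ and taming $J$, such that $\psi_j^*\om'=\kappa\,\om_{st}$ on $B^4(c_j/\kappa)$ for all $j$.
\end{lemma}

\begin{proof}
Blow up the points $q_j$, with exceptional curves $\Sigma_j$, and put $a_\theta=[\om]-\theta\sum c_j\Sigma_j$. By (B) and the K\"ahler blow-up construction, $a_\eps$ contains a compatible form for small $\eps>0$.

Take a $J$-holomorphic section $S$ of class $B-mF$, $m\ge0$. Let $\mathcal D$ consist of the $\Sigma_j$, a general fibre, and the proper transforms of $S$ and of the fibres through the $q_j$. These are embedded holomorphic spheres. The class $a_1$ is positive on all of them: this is admissibility, except for $S$ when $S^2=0$, where it follows from $|\cc|<\mu$. Fix $\theta>1$ such that $a_\theta$ is still positive on $\mathcal D$ and $\theta|\cc|<\mu+i$. For small $\delta>0$ we have $a_\theta-\delta a_\eps=(1-\delta)a_{\theta'}$ with $0<\theta'|\cc|<\mu+i$. Since $[\om]=B+(\mu+i)F$,
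$$a_{\theta'}=(B-mF)+(\mu+i+m-\theta'|\cc|)F+\theta'\sum c_j(F-\Sigma_j).$$
Hence $a_\theta-\delta a_\eps=\sum_{D\in\mathcal D}t_DD$ with all $t_D\ge0$. Starting from $\delta a_\eps$, add the classes $t_DD/l$ one after another, and repeat this $l$ times. For large $l$ all intermediate classes are close to the segment from $\delta a_\eps$ to $a_\theta$, so they are positive on $\mathcal D$. By (C), $a_\theta$ contains a compatible form $\widetilde\om$.

Now work in one chart, a small ball, and write $c=c_j$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. There $\widetilde\om$ is K\"ahler. As $H^1(\Oo)=0$ for the blown-up ball, we have $\widetilde\om=dd^cu$ away from $0$, with $u=\theta c\log|z|^2+O(1)$. Choose $c<c'<\theta c$. Choose a smooth radial strictly plurisubharmonic function $v$ on $\C^2$ that equals $\pi|z|^2$ on $B^4(c)$ and such that $v-c'\log|z|^2$ is bounded at infinity. This is possible because $\pi|z|^2$ is a strictly convex function of $\log|z|^2$ with slope at most $c$ on $B^4(c)$.

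For $\kappa\ge1$ put $v_\kappa(z)=v(\sqrt\kappa z)-c'\log\kappa-A$, where $A$ is a constant. Uniformly in $\kappa$, the function $v_\kappa+A-c'\log|z|^2$ is bounded below, and is bounded near the boundary of the chart. So we can fix $A$ with $v_\kappa<u-1$ near the boundary, and then $v_\kappa>u+1$ on a neighbourhood of $0$ that is independent of $\kappa$. Replace $u$ by the regularised maximum of $u$ and $v_\kappa$ in each chart. We get a $J$-compatible form $\om'$ on $M$, which is as required on $B^4(c/\kappa)$ for large $\kappa$. Its class is $[\om]$, since it equals $\widetilde\om$ outside the charts.
\end{proof}

Let $\mathcal E$ be the space of pairs $(\phi,J)\in\Emb(\cc,\mu)\times\Jj$ such that $\phi$ is $J$-holomorphic. The projection $\mathcal E\to\Emb(\cc,\mu)$ is a fibration with contractible fibres. Let $\widehat\Uu_\cc\to\Uu_\cc$ be the bundle of $J$-complex frames at the $k$ points. By monotonicity, a closed $J$-curve through the centre of the $j$-th ball has area at least $c_j$ in that ball, and it has positive area outside the balls. So the $1$-jets at the centres define a map $\rho:\mathcal E\to\widehat\Uu_\cc$, equivariant under $G\times U(2)^k$.

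\begin{prop}\label{pr:points}
If $|\cc|<\mu+i$, then $\rho$ is a weak equivalence.
\end{prop}

\begin{proof}
Take a family $(J_x,\qq_x,\mathbf v_x)$ in $\widehat\Uu_\cc$ parametrised by a disc $\Delta$, and a lift $(\phi_x,J_x)$ over $\partial\Delta$. We must deform these data until the lift extends over $\Delta$.

For $x\in\partial\Delta$, extend $\phi_x$ symplectically to slightly larger balls. For $x\in\Delta$, choose a continuous family $\psi_x$ of $k$-tuples of small smooth charts with $1$-jets $(\qq_x,\mathbf v_x)$, given by $\phi_x$ on $\partial\Delta$. The structure $J_x$ is standard at the centres of these charts, and on the closed balls if $x\in\partial\Delta$. By a $C^0$-small deformation which is constant on these sets, we make it standard on uniform neighbourhoods of them. By Lemma~\ref{le:open} and compactness we remain in $\widehat\Uu_\cc$.

For fixed $x$ and $\kappa$, the forms satisfying Lemma~\ref{le:forms} make up a convex set. A form that works for $x$ yields one for all nearby $x'$: transport it by a diffeomorphism, close to the identity, that takes $\psi_x$ to $\psi_{x'}$. The neighbourhood of $x$ can be taken independent of $\kappa$, because the forms constructed in the lemma depend on $\kappa$ only inside the charts, where they are K\"ahler. So one large $\kappa$ works for all $x$.

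Let $\kappa_t=1+t(\kappa-1)$ for $0\le t\le1$. Choose compactly supported radial isotopies $f_t$ of the slightly larger balls, with $f_0=\mathrm{id}$ and $f_t(z)=\sqrt{\kappa_t}\,z$ on $B^4(c_j/\kappa_t)$. The pull-back of $\om_{st}$ by a radial diffeomorphism is K\"ahler. For $x\in\partial\Delta$, inserting $f_t^*\om_{st}$ by means of $\phi_x$ therefore gives forms $\om_{x,t}\in[\om]$ taming $J_x$. By convexity and a partition of unity, these extend to forms $\om_{x,t}\in[\om]$ taming $J_x$ for all $x\in\Delta$, such that $\om_{x,0}=\om$ and $\om_{x,1}$ satisfies Lemma~\ref{le:forms}.

Moser's argument gives isotopies $g_{x,t}$ with $g_{x,t}^*\om_{x,t}=\om$. Consider the structures $g_{x,t}^*J_x$ and the maps $z\mapsto g_{x,t}^{-1}\psi_x(z/\sqrt{\kappa_t})$, reading $\phi_x$ for $\psi_x$ on $\partial\Delta$. Their $1$-jets give a deformation of our family in $\widehat\Uu_\cc$. If $x\in\partial\Delta$ or $t=1$, these maps are holomorphic symplectic embeddings of the balls $B^4(c_j)$. This is the required deformation.
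\end{proof}

Dividing by $U(2)^k$ proves Theorem~\ref{thm:many} a); if $|\cc|<\lambda$, every pair is admissible. If $|\cc|<1$, the only inequality that can fail is the one for $C_J$, with $J\in\Jj_n$. In particular, for one ball with $\lambda\le c<1$,
\begin{equation}\label{eq:Z}
\Uu_c=(\Jj\times M)\setminus Z,\qquad Z=\{(J,q):J\in\Jj_n,\ q\in C_J\}.
\end{equation}
If $|\cc|<1$ and $n\ge2$, any $J\notin\Jj_n$ gives a section of $\Uu_\cc\to\Conf_k(M)$.

\begin{rmk}\label{rmk:small}
If $\mu\le1$ and $\lambda\le c<1$, then $n=1$ and $\Jj_1=\Jj$. By \eqref{eq:Z}, $\IEmb(c,\mu)\simeq M\setminus C\simeq S^2$. The arXiv versions of \cite[Corollary 1.9]{Pi} and \cite[Proposition 1.1]{ALP} give $M$ in this case, and should be restricted to $c<\mu$. Indeed, monotonicity alone shows that the centre map factors through $\Uu_c\simeq S^2$. We use those papers only for $\mu>1$.
\end{rmk}

\section{The homotopy types of $\IEmb(c,\mu)$ and $\Emb(c,\mu)$}\label{se:type}

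From now on $n\ge2$. A subscript $hG$ denotes the Borel construction. We need one more known result.

\smallskip\noindent
(D) (\cite{LP,Pi} and \cite[\S1.3, Proposition 2.4, Theorem 2.5]{ALP}.) The group $G$ is connected. The space $\IEmb(c,\mu)_{hG}$ is equivalent to the classifying space of the symplectomorphism group of the blow-up. Up to homotopy it is obtained from $BT^2$ by successively attaching oriented disc bundles over $BT^2$ of ranks $2,4,\dots,2m$, where $m=n$ if $c<\lambda$ and $m=n-1$ if $\lambda\le c<1$. So it is simply connected, with free homology of Poincar\'e series $(1+t^2+\dots+t^{2m})/(1-t^2)^2$.

\smallskip
By Proposition~\ref{pr:points}, this applies to $(\Jj\times M)_{hG}$ with $m=n$. It applies with $m=n-1$ to $\Uu_{hG}$, where $\Uu$ is the space \eqref{eq:Z}.

Let $X'\subset X$ consist of the $W$ all of whose elements have first coordinate vanishing at $0$. Let $\Qq\to X$ be the vector bundle with fibres $\C[z]^2/W$.

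\begin{lemma}\label{le:X}
The pair $(X,X')$ is homotopy equivalent to $(J_nS^2,J_{n-1}S^2)$, and $c_j(\Qq)$ generates $H^{2j}(X;\Z)$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Up to translation, $X$ and $X'$ are the Schubert varieties of dimensions $n$ and $n-1$ in the affine Grassmannian of $SL_2$. They are thus skeleta of a CW model of $\Omega S^3$ with one cell in each even dimension \cite{Mi}, \cite[Chapter 8]{PS}. The James construction is another such model, and cellular approximation gives the first claim.

The cell $X\setminus X'\cong\C^n$ consists of the modules generated by $(1,g(z))$ and $(0,z^n)$, with $\deg g<n$. The section $(1,0)$ of $\Qq$ vanishes only at $W_0$, where $g=0$, and does so transversally. Hence $c_n(\Qq)[X]=1$. Multiplication by $\mathrm{diag}(z,1)$ identifies the variety for $n-1$ with $X'$, and $\Qq|_{X'}$ is an extension of a trivial line bundle by the corresponding bundle for $n-1$. We conclude by induction.
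\end{proof}

Each $W\in X$ defines a subsheaf $\Ww\subset\Oo^2_{\CP^1}$, equal to $\Oo^2$ away from $0$. It is isomorphic to $\Oo(-a)\oplus\Oo(-b)$ with $a,b\ge0$ and $a+b=n$. Since the quotients form a flat family, these sheaves form a vector bundle on $X\times\CP^1$. Let $S_W$ be the ruled surface of lines in $\Ww$, marked at $q=(\infty,[1:0])$.

The group $S^1\times U(2)$ acts on $\CP^1\times\C^2$ by $(\sigma,A)(z,v)=(\sigma^{-1}z,Av)$. So $\hT=S^1\times PU(2)$ acts on $X$ and on the family $S_W$. The torus $T=\{(\sigma,\mathrm{diag}(1,\upsilon))\}$ preserves the marked point, and acts on its tangent space with characters $\sigma,\upsilon$. The surface $S_{W_0}$ is $\mathbb F_n$, with $q\in C$, and $T$ is the stabiliser of $q$ in $K$. The orbit of $W_0$ is $\hT/T=S^2$, and $\Qq$ has degree $n$ on it.

The spaces $V_W=H^0(\Ww^\vee)=H^0(S_W,\Oo(1))$ form a bundle $V$ of rank $n+2$, and they generate $\Oo(1)$. The residue pairing at $0$ identifies $V/\C^2$ with $\Qq^\vee$. Choose an $S^1\times U(2)$-invariant Hermitian metric on $V$ which is $K$-invariant at $W_0$. Give $S_W$ the form induced by its embedding in $\mathbb P(V_W^*)\times\CP^1$, where lines in the two factors have areas $1$ and $\lambda$. This is a $\hT$-invariant family of K\"ahler forms of constant class, and $S_{W_0}=M$.

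By Moser's theorem, the symplectomorphisms $f:M\to S_W$ form a principal $G$-bundle $\Pp\to X$. The group $\hT$ acts freely on $\Pp$ on the left. Let $\Pp'$ be the part over $X'$, and define a $G$-equivariant map
$$\alpha:T\backslash\Pp\to\Jj\times M,\qquad f\mapsto(f^*J_{S_W},f^{-1}(q)).$$
A section of square $-n$ through $q$ corresponds to a trivial line subbundle of $\Ww$, spanned by the constant vector $(1,0)$. It exists only for $W=W_0$. So $\alpha$ restricts to $\alpha':T\backslash\Pp'\to\Uu$.

\begin{prop}\label{pr:alpha}
The maps $\alpha$ and $\alpha'$ are weak equivalences.
\end{prop}

\begin{proof}
It suffices to treat the induced maps $X_{hT}\to(\Jj\times M)_{hG}$ and $X'_{hT}\to\Uu_{hG}$. By (D) and Lemma~\ref{le:X}, in each case the source and the target are simply connected, with free homology of the same finite rank in each degree. So we need only prove surjectivity in integral cohomology. By Lemma~\ref{le:X} and the Leray--Hirsch theorem, the rings $H^*_T(X)$ and $H^*_T(X')$ are generated by $H^2(BT)$ and the equivariant Chern classes of $V$. We show that these classes come from $(\Jj\times M)_{hG}$.

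That space carries a tautological $M$-bundle with a section and a fibrewise almost complex structure. Its pull-back is our family $S_W$. As $G$ is connected and $H^1(M)=0$, each class in $H^2(M;\Z)$ extends uniquely to a class on the total space that vanishes on the section. Take the corresponding line bundle, and the family index of the $\mathrm{spin}^c$ Dirac operator twisted by it. This construction commutes with pull-back, and for a holomorphic family it gives the alternating sum of the cohomology groups.

For the class $\eta$, the line bundle pulls back to $\Oo(1)$, since $T$ acts trivially on $\Oo(1)_q$. Its higher cohomology vanishes, so the index is $V$. For the class $F$, the index is the representation $H^0(\CP^1,\Oo(1))$, with characters $1$ and $\sigma^{-1}$. Lastly, the vertical tangent bundle along the section has determinant $\sigma\upsilon$. The first Chern classes of the last two bundles generate $H^2(BT)$.
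\end{proof}

Put $\Pp_0=\hT\times_TK$, and map it to $\Pp$ by $(y,k)\mapsto y\circ k$. This map is equivariant for $\hT$ on the left and $K$ on the right. The composite $T\backslash\Pp_0\to T\backslash\Pp\to M$ is $(y,k)\mapsto k^{-1}y^{-1}q$. It is a homeomorphism, because $K$ acts transitively on the base of the ruling with stabiliser $T$, and $\hT$ acts transitively on the fibre over $\infty$ with stabiliser $T$. By Proposition~\ref{pr:alpha}, \emph{the map $\Pp_0\to\Pp$ is a weak equivalence}. Taking homotopy fibres over $W_0\in X$ gives the following.

\begin{cor}\label{co:G}
A chain of $K$-equivariant weak equivalences connects $G$ to $\hofib(\hT\times_TK\to\hT/T\subset X)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1.a) and 2.a)]
Since $\Pp\to X$ is a fibration, $\Pp'$ is $T$-equivariantly weakly equivalent to the homotopy pull-back of $\Pp_0\to X\leftarrow X'$. This consists of the triples $(y,k,\gamma)$, with $\gamma$ a path from $yW_0$ to $X'$. The map $(y,k,\gamma)\mapsto((y^{-1}[1:0],y^{-1}\gamma),k)$ identifies its quotient by $T$ with $\Psi\times_TK$. Hence, over $M$,
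$$\IEmb(c,\mu)\simeq\Uu\simeq T\backslash\Pp'\simeq\Psi\times_TK .$$
The group $SU(2)$ acts transitively on $C$ through $K$, and the stabiliser of $q$ acts on $T_qM$ with weights $(2,-n)$. So $\Psi\times_TK=E$. The fibre over a point of $M$ is the space of paths from $W_0$ to a translate of $X'$, which Lemma~\ref{le:X} identifies. The section was found after \eqref{eq:Z}, and it splits the homotopy sequence. Non-triviality will follow from 1.c). Part 2.a) follows from $\Emb(c,\mu)\simeq\widehat\Uu_c$, since $\Jj$ is contractible.
\end{proof}

\section{The minimal models}\label{se:min}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1.c) and 2.c)]
The rational homotopy of $J_mS^2$ has one generator in degree $2$ and one in degree $2m+1$. So the fibre of $E\to M$, which is simply connected, has minimal model $\Lambda(g,h)$, with degrees $2n-1$ and $2n$. Consider the relative Sullivan model of $E\to M$. Because there is a section, we may take $dg=0$. Because $M$ has no odd cohomology, we may take $dh=\xi g$ with $\xi\in H^2(M;\Q)$. Then $\Q\xi$ is the annihilator of $[g]$ in $H^2(M;\Q)$.

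The Gysin sequence of \eqref{eq:Z} gives an $H^*(M)$-linear map $H^*(\Uu)\to H^{*-2n+1}(Z)$ which is injective in odd degrees. So this annihilator is the kernel of $H^2(M;\Q)\to H^2(Z;\Q)$. By (A), $Z\simeq G\times_KC$. By Corollary~\ref{co:G}, $G/K$ is the homotopy fibre of a map $S^2\to J_nS^2$ of degree $n$. As $\pi_3(J_nS^2)=\pi_4(S^3)=\Z/2$, the groups $\pi_1(G/K)$ and $\pi_2(G/K)$ are finite. Hence $H^2(Z;\Q)\to H^2(C;\Q)$ is injective, and the kernel is $\Q\eta$. This proves 1.c).

For $\Emb(c,\mu)$, adjoin generators of degrees $1$ and $3$ with differentials $c_1(M)$ and $c_2(M)$. Cancel the first against $c_1(M)$. One generator $a$ of degree $2$ remains. The differentials of the three generators of degree $3$ coming from $M$ and $U(2)$ become multiples of $a^2$. They are not all zero, because $H^*(M;\Q)/(c_1)$ is finite-dimensional. After a change of basis, $de=a^2$ and $df=dv=0$. Finally, $\eta$ is a multiple of $c_1(M)$ exactly when $c_1(M)(C)=2-n$ vanishes. Rescaling $h$ gives 2.c).
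\end{proof}

\begin{rmk}\label{rmk:dh}
Note that $\eta^2=n\ne0$. In \cite[Theorem 1.1]{AL}, $dh$ is given as a multiple of $bg$ with $b^2=0$, and as non-zero for parametrised balls. Our value can be checked in the Koszul complex of \cite[\S4]{AL}. In the notation used there, $g$ is represented by $\alpha(r-s)$, and $d\delta=\alpha(r^2-s^2)=(r+s)g$. The class $r+s$ has non-zero square in $\Q[r,s]/(r^2,s^2)$.
\end{rmk}

\section{The loop homology of $J_nS^2$}\label{se:loops}

For odd $p$, Selick \cite{Se} computed the mod $p$ homology of the loops on the James stages of even spheres, and found exponential growth and higher torsion. We need all the series $P_s$, the prime $2$, and a relative version, so we give a direct argument. Lemma~\ref{le:golod} is an integral form of a classical argument on Poincar\'e series of local rings; compare \cite{Sh}.

\begin{prop}\label{pr:loops}
If $p$ is odd or $n$ is even, then $P_s(\Omega J_nS^2)=(1+t)\Theta_s$. If $p=2$ and $n$ is odd, then $P_s(\hofib(S^2\hookrightarrow J_nS^2))=(1+t^3)\Theta_s$.
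\end{prop}

Let $\Bbbk=\Z_{(p)}$. Let $\Gamma=H^*(\Omega S^3;\Bbbk)$ be the divided power algebra on a generator $x_0$, to which we give weight $1$. Put $A_m=\Gamma/\Gamma_{\ge m}=H^*(J_{m-1}S^2;\Bbbk)$ and $N=n+1$.

\begin{lemma}\label{le:EM}
For $1\le m\le N$, the $\Bbbk$-cohomology of $\hofib(J_{m-1}S^2\to J_nS^2)$ is $\mathrm{Tor}^{A_N}(A_m,\Bbbk)$, a class of weight $w$ and homological degree $h$ having degree $2w-h$.
\end{lemma}

\begin{proof}
Apply the James construction to the simplicial set $\Delta^2/\partial\Delta^2$. Its normalised chains form a differential bialgebra, because the shuffle map is a map of coalgebras \cite{EM}. The $2$-simplex is a primitive cycle. Its powers up to the $j$-th span a subcoalgebra of the chains of $J_jS^2$, and by the Bott--Samelson theorem the inclusion is a quasi-isomorphism. Dualising, we get compatible quasi-isomorphisms of algebras $C^*(J_jS^2;\Bbbk)\to A_{j+1}$. Now apply the Eilenberg--Moore theorem.
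\end{proof}

A bigraded complex of free $\Bbbk$-modules, of finite rank in each weight, is a sum of pieces $\Bbbk$ and $\Bbbk\xrightarrow{p^e}\Bbbk$. We define its $P_s$ as the sum of $t^{2w-h}$ over the generators of the pieces $\Bbbk$ and of the pieces with $e\ge s$. This is multiplicative under tensor products, and agrees with the earlier definition under Lemma~\ref{le:EM}. The shift $[1]$ raises $h$ by one, so it multiplies $P_s$ by $t^{-1}$.

Put $x_j=x_{j-1}^p/p\in\Gamma$, of weight $p^j$, and let
$$R_j=\Bbbk[x_0,\dots,x_j]/(x_{l-1}^p-px_l:1\le l\le j)\subset\Gamma .$$
A basis of $R_j$ is given by the monomials in which $x_0,\dots,x_{j-1}$ have exponents less than $p$. There is one in each weight. By Legendre's formula $R_j=\Gamma$ in weights less than $p^{j+1}$. By Tate's theorem on complete intersections \cite[Theorem 4]{Ta}, $\Bbbk$ has the free $R_j$-resolution
\begin{gather*}
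\Tt_j=R_j\otimes\Lambda(e_0,\dots,e_j)\otimes\Gamma(f_1,\dots,f_j),\\
de_l=x_l,\qquad df_l=x_{l-1}^{p-1}e_{l-1}-pe_l .
\end{gather*}
Here $e_l$ and $f_l$ have weight $p^l$ and homological degrees $1$ and $2$, and the $f_l$ carry divided powers. Put
$$U_j(m)=(R_j)_{\ge m}\Tt_j,\qquad D_j(m)=\Tt_j/U_j(m).$$
Then $U_j(m+p^j)=x_jU_j(m)$ for $m\ge0$, and $D_j(m)\simeq\Bbbk\oplus U_j(m)[1]$ for $m\ge1$.

When $m\ge p^j$ this equivalence is explicit. Define
$$\varphi:U_j(m)[1]\to D_j(m),\qquad y\mapsto e_jx_j^{-1}y .$$
In $\Tt_j$ we have $d(e_jx_j^{-1}y)=y-e_jx_j^{-1}dy$. So $\varphi$ is a chain map, inverse on homology to the connecting homomorphism. It is therefore a quasi-isomorphism in positive weights. \emph{Products of elements of its image vanish}, as $e_j^2=0$.

Let $\Bb_j=\Lambda(e_j)\otimes\Gamma(f_j)$, with $df_j=-pe_j$. Then $P_1(\Bb_j)=\epsilon_j$, and $P_s(\Bb_j)=1$ for $s\ge2$.

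\begin{lemma}\label{le:golod}
If $1\le m\le N-p^r$, then
$$P_s\bigl(A_m\otimes^L_{A_N}\Bbbk\bigr)=\frac{P_s(D_r(m))}{1-P_s(U_r(N)[2])}.$$
\end{lemma}

\begin{proof}
Write $U=U_r(N)$, $I=(R_r)_{\ge N}$ and $A=A_N=R_r/I$. The ring $\bar R=R_r/(x_r)$ is a quotient of $A$. The subcomplexes $(x_r,e_r)\Tt_r$ and $(x_r,e_r)U$ are contracted by $y\mapsto e_rx_r^{-1}y$. Hence $\bar\Tt=\Tt_r/(x_r,e_r)$ is a free $\bar R$-resolution of $\Bbbk$, and $U$ is quasi-isomorphic to
$$\bar U=U/(x_r,e_r)U=(I/x_rI)\otimes_{\bar R}\bar\Tt .$$
We may compute this derived tensor product by resolving the first factor instead. This shows that, in the derived category of $A$, the complex $\bar U$ is isomorphic to a complex of free $\Bbbk$-modules on which $A$ acts through $\Bbbk$.

The map $\varphi$ kills $(x_r,e_r)U$. So there is an exact triangle $\bar U[1]\to D_r(N)\to\Bbbk$ of complexes of $A$-modules, whose middle term is free. Apply $A_m\otimes^L_A-$, and put $\mathcal N=A_m\otimes_A^L\Bbbk$. We get a triangle
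$$U[1]\otimes_\Bbbk\mathcal N\to D_r(m)\to\mathcal N .$$
The first map factors through the underived map $A_m\otimes_A\varphi$. This is zero, since the image of $\varphi$ lies in $A_{\ge N-p^r}D_r(N)$. Thus $\mathcal N\simeq D_r(m)\oplus(U[2]\otimes\mathcal N)$, and the formula follows.
\end{proof}

\begin{lemma}\label{le:U}
For every $N=n+1\ge1$ and $j\ge0$ we have $P_1(U_j(N)[2])=u_j$, and
$$P_s(U_j(N)[2])=t^{2n}+(1+t)\sum_mt^{2m-3}\qquad(s\ge2),$$
where $m$ runs over the integers $m>N$ that occur at least $s$ times in $N_1,\dots,N_j$.
\end{lemma}

\begin{proof}
Write $U_j=U_j(N)$ and $D_j=D_j(N)$. The part of $H_0(U_j)$ of weight $N_j$ is cyclic. We prove the lemma by induction on $j$, together with the following claim: if $N_j>N$, this group has order $p^{k_j}$, where $k_j$ is the number of occurrences of $N_j$ in $N_1,\dots,N_j$.

If $N_j=N$, then $U_j=x_j^{N/p^j}\Tt_j$ is equivalent to $\Bbbk$ in weight $N$, and we are done. This includes $j=0$. Otherwise, subtracting a multiple of $p^j$ from $N$ only shifts weights, so we may assume $N<N_j=p^j$. Then
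$$D_j=D_{j-1}\otimes\Lambda(e)\otimes\Gamma(f),\qquad de=0,\quad df=\zeta-pe,\quad \zeta=x_{j-1}^{p-1}e_{j-1}.$$
Let $\Bb_j^+$ be the part of $\Bb_j$ of positive weight. Note that $t^{-1}P_1(\Bb_j^+)=\beta_j/(1-t^{2p^j-2})$.

Suppose $N_{j-1}<N_j$. Then $N\le(p-1)p^{j-1}$, so $\zeta=0$ and
$$U_j[1]\simeq(U_{j-1}[1]\otimes\Bb_j)\oplus\Bb_j^+ .$$
This gives \eqref{eq:u} with $\delta_j=0$, and leaves $P_s$ unchanged for $s\ge2$. The cyclic group in the claim has a direct summand $\Z/p$, generated by $e$, so it equals $\Z/p$.

Suppose $N_{j-1}=N_j$, and put $k=k_{j-1}$. By induction $U_{j-1}$ splits as $U'\oplus\langle y,x_{j-1}^p\rangle$, with $dy=p^kx_{j-1}^p$. Since $N\ge p^{j-1}$, the map $\varphi$ gives a quasi-isomorphism of algebras from the square-zero extension $\Bbbk\oplus U_{j-1}[1]$ to $D_{j-1}$. It takes $x_{j-1}^p$ to $\zeta$. Filtering by the divided powers of $f$, we see that we may make this replacement in $D_j$. So
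$$D_j\simeq(U'[1]\otimes\Bb_j)\oplus\mathcal C,\qquad \mathcal C=\langle1,\zeta,\vartheta\rangle\otimes\Lambda(e)\otimes\Gamma(f),$$
where $d\vartheta=p^k\zeta$, $df=\zeta-pe$, and all products of $\zeta$ and $\vartheta$ vanish.

In weight $p^j$ the homology of $\mathcal C$ is $\Z/p^{k+1}$, generated by $e$. In weight $(l+2)p^j$, $l\ge0$, the complex is
$$\langle f^{(l+2)},\vartheta f^{(l+1)}\rangle\to\langle\zeta f^{(l+1)},ef^{(l+1)},\vartheta ef^{(l)}\rangle\to\langle\zeta ef^{(l)}\rangle .$$
The second map is onto. The first has rows $(1,-p,0)$ and $(p^k,0,-p)$, with elementary divisors $1$ and $p$. So $\mathcal C$ has the homology of $\Bb_j$, except that the first $\Z/p$ is replaced by $\Z/p^{k+1}$. This gives \eqref{eq:u} with $\delta_j=1$, the formula for $s\ge2$, and the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loops}]
Combine the three lemmas. For $m=1$ we have $D_r(1)=\Lambda(e_0)\otimes\Bb_1\otimes\dots\otimes\Bb_r$. If $p=2$ and $n$ is odd, then $N-2^r\ge2$ and we may take $m=2$. In that case $D_r(2)=D_1(2)\otimes\Bb_2\otimes\dots\otimes\Bb_r$, and $P_s(D_1(2))=1+t^3$ because $U_1(2)=x_1\Tt_1$.
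\end{proof}

\section{Integral homology}\label{se:hom}

\begin{proof}[Proof of Theorem~\ref{thm:many} b)]
The argument is the same with or without frames. The complement of $\Uu_\cc$ in $\Jj\times Y$ is a closed subset of the co-oriented submanifold $\Jj_n\times Y$, which has codimension $2n-2$. The sphere $C_J$ depends continuously on $J\in\Jj_n$. By isotopy extension, the part of the pair $(\Jj\times Y,\Uu_\cc)$ over $\Jj_n$ is a locally trivial bundle of pairs. Over $G/K\simeq\Jj_n$ it is $G\times_K(Y,Y')$. The section of $\Uu_\cc\to Y$ splits the homology sequence of $(\Jj\times Y,\Uu_\cc)$, and the Thom isomorphism gives
\begin{equation}\label{eq:gysin}
H_j(\Uu_\cc;\Z)\cong H_j(Y;\Z)\oplus H_{j-2n+3}\bigl(G\times_K(Y,Y');\Z\bigr).
\end{equation}

By Corollary~\ref{co:G}, $G\times_KY$ is equivalent to the homotopy fibre of $\hT\times_TY\to\hT/T\subset X$, naturally in the $K$-space $Y$. In particular the groups \eqref{eq:gysin} are finitely generated. We have $\hT\times_TY=S^3\times_{S^1}Y$, where $\tau\in S^1$ rotates the fibres of $M$ by $\tau^2$.

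Let $\widehat X\to X$ be the circle bundle of Euler class $c_1(\Qq)$. It is $2$-connected, and $\pi_3(\widehat X)=\pi_4(S^3)=\Z/2$ is generated by the sphere $S^3$ that lies over the bottom cell. Pulling back this circle bundle does not change homotopy fibres. Since $\hT/T\subset X$ has degree $n$, we get
$$G\times_KY\simeq\hofib\bigl(S^3\times_{\Z_n}Y\to L_n\xrightarrow{\ \iota\ }\widehat X\bigr).$$
Up to homotopy, $\iota$ is a map $L_n\to S^3$ of degree $\pm n$ followed by the generator. Maps from $L_n$ to a $2$-connected space are classified by $\pi_3$ of that space. So $\iota$ is null-homotopic if $n$ is even, and becomes so after localising $\widehat X$ at $p$ if $p$ is odd.

In these cases $G\times_K(Y,Y')$ has the $p$-local homology of the product of $S^3\times_{\Z_n}(Y,Y')$ with $\Omega\widehat X$. As $\Omega X\simeq S^1\times\Omega\widehat X$, Proposition~\ref{pr:loops} gives $P_s(\Omega\widehat X)=\Theta_s$.

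Now let $p=2$ and $n$ be odd. The covering $S^3\times Y\to S^3\times_{\Z_n}Y$ is a $2$-local homology equivalence, because the deck group has odd order and acts through a circle. The same then holds for the homotopy fibres over the simply connected space $\widehat X$. The composite $S^3\to L_n\to\widehat X$ is $n^2$ times the generator, hence the generator. So $G\times_K(Y,Y')$ has the $2$-local homology of $(Y,Y')\times\hofib(S^2\hookrightarrow J_nS^2)$. By Proposition~\ref{pr:loops}, its series is
$$P_s(Y,Y')(1+t^3)\Theta_s=P_s\bigl(S^3\times_{\Z_n}(Y,Y')\bigr)\Theta_s .$$
In all cases the result follows from \eqref{eq:gysin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many} c)]
As $|\cc|\ge\lambda$, the complement of $Y'$ is a non-empty closed complex subvariety of $\Conf_k(M)$, or the frame bundle over it. So $H_*(Y,Y';\Q)\ne0$, and the coefficient of $\Theta_s$ in b) is a non-zero polynomial with non-negative coefficients. For large $s$ we have $\Theta_s=1/(1-t^{2n})$, which gives the rational statement.

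If $p^r\mid n+1$, then $u_r=t^{2n}$ and the growth is at most polynomial. Otherwise, by the claim in the proof of Lemma~\ref{le:U}, the series $u_r-\beta_r$ has non-negative coefficients. So $\Theta_1$ dominates $1/(1-\beta_r)$, whose coefficients grow exponentially. Finally, if the divisibility holds for $p=2$, then $n+1\ge4$ is a power of $2$, and it fails for $p=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, 1.b) and 2.b)]
For one unparametrised ball, $(Y,Y')=(M,M\setminus C)$. The Thom isomorphism gives $P_s(S^3\times_{\Z_n}(Y,Y'))=t^2P_s(L_n\times C)$, which proves the formula in 1.b). If $p>n$ or $(n,p)=(3,2)$, this formula does not depend on $s$, so there is no $p$-torsion. In all other cases the numerator of $\Theta_1$ contains a factor $\epsilon_j$, so $P_1\ne P_2$.

For a parametrised ball, $Y$ is the unitary frame bundle of $M$. The class $c_1(M)$ has divisibility $\nu$. By the Gysin sequence, the circle bundle $Y/SU(2)\to M$ has the homology of $S^2\times L_\nu$. The $S^3$-bundle $Y\to Y/SU(2)$ has Euler class $c_2(M)=4$, which vanishes in $H^4=\Z/\nu$. Hence $P_s(Y)=(1+t^2)(1+t^3)P_s(L_\nu)$.

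The relative term is $t^2P_s(\mathcal V)$, where $\mathcal V=S^3\times_{\Z_n}Y|_C$. Let $a$ and $b$ be the generators of $H^2(S^2\times C)$ coming from the two factors. Then $\mathcal V/SU(2)$ is the torus bundle over $S^2\times C$ with Euler classes $na$ and $\pm2a+(2-n)b$. Their matrix has elementary divisors $\nu$ and $\nu'=n(n-2)/\nu$. If $n=2$, this torus bundle is $L_2\times L_0$. If $n>2$, its Serre spectral sequence gives $H^1=0$ and
$$H^2\cong H^5\cong\Z/\nu\oplus\Z/\nu',\qquad H^3\cong\Z^2\oplus\Z/\nu,\qquad H^4\cong\Z/\nu ,$$
which are the cohomology groups of $L_\nu\times L_{\nu'}$. In both cases $\nu ab$ pulls back to zero, so the Euler class $\pm4ab$ of the $S^3$-bundle $\mathcal V\to\mathcal V/SU(2)$ vanishes. Thus $P_s(\mathcal V)=(1+t^3)P_s(L_\nu)P_s(L_{\nu'})$, and 2.b) follows.
\end{proof}

\end{document}
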